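\documentclass[aps,onecolumn,10pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\def\Tr{\operatorname{Tr}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\ad{\operatorname{ad}}
\def\cL{\mathcal{L}}
\def\sL{\mathsf{L}}
\def\sR{\mathsf{R}}

\begin{document}

\title{Solution for quenches from general initial states in the Lieb-Liniger Bose gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the repulsive Lieb-Liniger gas evolving from a translation-invariant ergodic state, which may be interacting or mixed and need not have a pair structure. We show that the resolvent of the rapidities is a one-body density matrix dressed by an explicit string operator. This yields the exact post-quench rapidity distribution in the thermodynamic limit, at any coupling and without overlaps. For primitive continuous matrix product states of any finite bond dimension the result is a matrix continued fraction, of which the known condensate solution is the scalar case. For the Tonks-Girardeau ground state it is given by a convergent series. All these matrix product states lead to an analytic distribution with a power-law tail, so that for each of them the generalized Gibbs ensemble of local charges fails.
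\end{abstract}

\maketitle

\section{Introduction}

An integrable gas driven out of equilibrium remembers its initial state through the distribution $\rho(\lambda)$ of its rapidities. This function can be measured by letting the gas expand \cite{Wilson}. In both the generalized Gibbs ensemble (GGE) \cite{Rigol} and the quench action approach \cite{CauxEssler}, it specifies the steady state. The first task in any quench problem is therefore to find it.

For the Lieb-Liniger gas released from the noninteracting Bose-Einstein condensate (BEC), this was done by De Nardis, Wouters, Brockmann and Caux \cite{DWBC}. From an exact overlap formula, proven in Ref.~\cite{Brockmann}, they obtained $\rho$ in terms of Bessel functions. Its $\lambda^{-4}$ tail makes the higher local charges diverge \cite{Kormos}. They left interacting initial states as an open question.

Later solutions cover attractive interactions \cite{PCE}, rotating condensates \cite{Bucciantini} and the BEC-to-BCS quench \cite{RCB}. All of them rest on the pairing of rapidities that characterizes integrable initial states \cite{PPV}. Outside this class the overlaps need not even be smooth functionals of $\rho$ \cite{Goldstein}. The available results then come from few-particle numerics \cite{Zill}, from special states whose local charges can be evaluated \cite{GA}, or from the semiclassical limit \cite{DelVecchio}.

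In spin chains, overlaps can be bypassed by evaluating quasi-local charges on the initial state \cite{Ilievski,duality}. For the Bose gas, the closest work is that of Palmai and Konik \cite{PK}. They expressed quasi-local charges in terms of fields at $c=\infty$ and at first order in $1/c$, where $c$ is the coupling, and took $\rho$ as an input.

In this paper we construct such charges exactly, for every $c>0$, and use them to compute $\rho$. The main results are the general formula \eqref{eq:G}, its solution \eqref{eq:CF} for continuous matrix product states (cMPS), and the tail laws \eqref{eq:tail} and \eqref{eq:tail4}. The solution of Ref.~\cite{DWBC} is the case of bond dimension one. Proofs are given in the appendices.

\section{The quench protocol}

We take bosons on a ring of length $L$, evolving for $t>0$ with the Hamiltonian \cite{LL} ($\hbar=2m=1$)
\begin{equation}
H=\int_0^L dx\,\big[\partial_x\Psi^\dagger\partial_x\Psi+c\,\Psi^\dagger\Psi^\dagger\Psi\Psi\big],\qquad c>0 .
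\end{equation}
In the sector $x_1<\dots<x_N$ an eigenfunction is an exponential sum $\psi=\sum_{P}A_P\exp(i\sum_j\lambda_{P_j}x_j)$ obeying
\begin{align}
(\partial_{j+1}-\partial_j-c)\,\psi\,\big|_{x_{j+1}=x_j}&=0, \label{eq:cusp}\\
\psi(x_1,\dots,x_N)&=\psi(x_2,\dots,x_N,x_1+L). \label{eq:cyc}
\end{align}
Condition \eqref{eq:cusp} is a linear relation between each pair of amplitudes that differ by the exchange of $P_j$ and $P_{j+1}$. Condition \eqref{eq:cyc} holds term by term and amounts to the Bethe equations
\begin{equation}\label{eq:BE}
L\lambda_j+2\sum_{l=1}^N\arctan\frac{\lambda_j-\lambda_l}{c}=2\pi I_j ,
\end{equation}
where the $I_j$ are distinct and differ by integers. The rapidities are real, and the normalized states $|I\rangle$ form an orthonormal basis \cite{Dorlas}.

The initial state is a translation-invariant density matrix $\omega_L$, and $\omega_L(\mathcal O)$ denotes an expectation value. Let $N_\Lambda$ count the particles in an interval $\Lambda$. We assume the following as $L\to\infty$.
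\begin{enumerate}
\item[(i)] On every bounded interval, $\omega_L$ converges in trace norm to a state $\omega$ of the infinite line, of density $n>0$.
\item[(ii)] The moment $\omega_L(N_{[0,1]}^3)$ stays bounded.
\item[(iii)] The state $\omega$ is ergodic. That is, the spatial average of every bounded, number-conserving local observable converges in mean square to its expectation value.
\end{enumerate}
The probabilities $p_I=\langle I|\omega_L|I\rangle$ do not depend on time. Our aim is the distribution of rapidities in this diagonal ensemble.

\section{The rapidity resolvent}

For $\eta=\Im z>0$, define a conserved charge by
\begin{equation}
X(z)|I\rangle=\sum_{j=1}^N\frac{1}{z-\lambda_j}\,|I\rangle .
\end{equation}
To write it in terms of fields we use an auxiliary ladder of states $|k\rangle$, $k=1,2,\dots$, with
\begin{equation}
\hat k|k\rangle=k|k\rangle,\qquad K|k\rangle=a_{k-1}|k-1\rangle,\qquad a_k=\sqrt{c\,k(k+1)} .
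\end{equation}
The operators $\hat k$, $K$ and $K^\dagger$ span a representation of $su(1,1)$. For $0<x-y<L$ we set
\begin{equation}\label{eq:U}
U(x,y)=\;:\!\mathcal P\exp\int_y^x ds\,\Big[iz\hat k-\tfrac12K^\dagger K+K^\dagger\Psi(s)-K\Psi^\dagger(s)\Big]\!:\;,\qquad V_z(x,y)=\langle1|U(x,y)|1\rangle .
\end{equation}
Here the fields are normal ordered, and ladder operators at larger $s$ stand to the left. On a state with finitely many particles, only finitely many terms of the expansion in $\Psi$ and $\Psi^\dagger$ are nonzero.

The string $V_z$ is an analogue of the normal-ordered monodromy matrix of the inverse scattering method \cite{KBI}. Its form is borrowed from the problem of an emitter in a chiral waveguide, which Rupasov and Yudson solved by Bethe Ansatz for an $su(2)$ ladder \cite{RY}. For real $z$, Eq.~\eqref{eq:U} is a quantum stochastic evolution of Hudson-Parthasarathy type \cite{HP}.

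In Appendix \ref{app:loc} we prove that
\begin{equation}\label{eq:contr}
\|V_z(x,y)\|\le e^{-\eta(x-y)} ,
\end{equation}
and that on the $N$-particle space, for every $0<\ell<L$,
\begin{equation}\label{eq:loc}
\big\|X(z)-X_\ell(z)\big\|\le\frac{N}{\eta}\,e^{-\eta\ell},\qquad X_\ell(z)=-i\int_0^Ldx\int_0^\ell dr\,\Psi^\dagger(x)V_z(x,x-r)\Psi(x-r).
\end{equation}
Both are bounds in operator norm, and neither depends on $c$. The second shows that $X(z)$ is quasi-local, with range $1/\eta$, at any density.

\section{Thermodynamic limit}

Equation \eqref{eq:loc} reduces the quench problem to a static expectation value in the initial state. Appendix \ref{app:TL} establishes the following.

\emph{Under assumptions (i)--(iii) there is a function $\rho$, with $0\le\rho\le(1+2n/c)/2\pi$ and $\int\rho\,d\lambda=n$, such that
\begin{equation}\label{eq:LLN}
\lim_{L\to\infty}\sum_Ip_I\,\Big|\frac1L\sum_jf(\lambda_j)-\int f(\lambda)\rho(\lambda)\,d\lambda\Big|^2=0
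\end{equation}
for every bounded continuous $f$. It is determined by
\begin{equation}\label{eq:G}
G(z)\equiv\int\frac{\rho(\lambda)\,d\lambda}{z-\lambda}=-i\int_0^\infty dr\;\omega\big(\Psi^\dagger(r)V_z(r,0)\Psi(0)\big),\qquad \rho(\lambda)=-\frac1\pi\Im G(\lambda+i0).
\end{equation}}

The diagonal ensemble thus concentrates on a single distribution. The result is also stable under local changes of the initial state. For two states $\omega,\omega'$ with densities $n,n'$ and reduced density matrices $\omega_\Lambda,\omega'_\Lambda$ on $\Lambda=[-\ell,1]$,
\begin{equation}\label{eq:stab}
|G(z)-G'(z)|\le\frac1\eta\Big[(n+n')e^{-\eta\ell}+\big\|N_\Lambda^{1/2}(\omega_\Lambda-\omega'_\Lambda)N_\Lambda^{1/2}\big\|_1\Big].
\end{equation}

Expanding the string gives a sum over paths $k_0,\dots,k_{2m}$ on the ladder, with steps $\pm1$ and $k_0=k_{2m}=1$. An upward step at position $s_j$ inserts $\Psi(s_j)$, and a downward step inserts $\Psi^\dagger(s_j)$. With $s_0=0$ and $s_{2m+1}=r$, we get
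\begin{equation}\label{eq:series}
G(z)=-i\int_0^\infty dr\sum_{m\ge0}g_m(r),
\end{equation}
where
\begin{multline}\label{eq:gm}
g_m(r)=\sum_{\text{paths}}\ \prod_{\text{steps }k\to k+1}\big(-a_k^2\big)\int_{0<s_1<\dots<s_{2m}<r}d^{2m}s\ \prod_{j=0}^{2m}e^{[ik_jz-ck_j(k_j-1)/2](s_{j+1}-s_j)}\\
\times\omega\Big(\Psi^\dagger(r)\prod_{\text{down}}\Psi^\dagger(s_j)\prod_{\text{up}}\Psi(s_j)\,\Psi(0)\Big).
\end{multline}
Suppose that for all $p$ the normal-ordered $p$-point density correlation of $\omega$ is at most $\bar n^p$. Then
\begin{equation}\label{eq:gbound}
|g_m(r)|\le\bar n\,e^{-\eta r}\,\frac{(8\bar nr)^m}{m!},\qquad \Big|\sum_mg_m(r)\Big|\le n\,e^{-\eta r}.
\end{equation}
Hence Eq.~\eqref{eq:series} converges for all $c>0$ and $\eta>0$. For $\eta>8\bar n$ it can be integrated term by term.

\section{Explicit solution for continuous matrix product states}

The series can be summed when the initial state is a cMPS \cite{VC,calculus},
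\begin{equation}
\Tr\,\mathcal P\exp\int_0^Ldx\Big[Q+R\,\Psi^\dagger(x)+\sum_\mu J_\mu\,\varphi_\mu^\dagger(x)\Big]\,|\text{vac}\rangle ,
\end{equation}
where $Q$, $R$ and $J_\mu$ are $D\times D$ matrices. The finitely many auxiliary fields $\varphi_\mu$ are traced out. They allow for mixed states, and $J_\mu=0$ gives a pure state. We use the gauge $Q+Q^\dagger+R^\dagger R+\sum_\mu J_\mu^\dagger J_\mu=0$ and define three linear maps on matrices,
\begin{equation}
\cL B=QB+BQ^\dagger+RBR^\dagger+\sum_\mu J_\mu BJ_\mu^\dagger,\qquad \sL B=RB,\qquad \sR B=BR^\dagger .
\end{equation}
We assume that the cMPS is primitive, as is generic. This means that $e^{s\cL}B\to\sigma\Tr B$ as $s\to\infty$, with $\sigma$ positive definite. The density is $n=\Tr(R\sigma R^\dagger)>0$. No other condition is placed on the matrices.

A normal-ordered correlation function of $\omega$ is computed by starting from $\sigma$ and moving towards larger $x$. One applies $\sL$ for each $\Psi$, $\sR$ for each $\Psi^\dagger$, and $e^{s\cL}$ for each gap of length $s$, and finally takes the trace \cite{calculus}. The exponential convergence of $e^{s\cL}$ gives (i) and (iii). Since $e^{s\cL}$ is a contraction in trace norm, we also have (ii), and \eqref{eq:gbound} holds with $\bar n=\|R\|^2$.

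Each gap in Eq.~\eqref{eq:gm} can now be integrated separately. The path sum becomes the solution of a three-term recurrence for matrices $B_k$:
\begin{equation}\label{eq:rec}
\Delta_kB_k=RB_{k-1}-c\,B_{k+1}R^\dagger,\qquad B_0=\sigma,\qquad \Delta_k=\frac{c(k-1)}2-iz-\frac{\cL}{k},
\end{equation}
with $G=-i\Tr(B_1R^\dagger)$. Such recurrences are solved by matrix continued fractions \cite{Risken}. We obtain
\begin{equation}\label{eq:CF}
\boxed{\;G(z)=-i\Tr\big[\sR M_1\sigma\big],\qquad M_k=\big(\Delta_k+c\,\sR M_{k+1}\big)^{-1}\sL\; }
\end{equation}
where $M_k$ is the limit, as $d\to\infty$, of the recursion started from $M_{d+1}=0$. Appendix \ref{app:CF} proves the following.

\emph{Formula \eqref{eq:CF} holds for all $\Im z\ge0$, apart from finitely many real points. On compact subsets of this region, truncation at depth $d$ causes an error $O(C^d/d!^2)$ for some constant $C$. The function $G$ extends meromorphically to the complex plane and has no real poles. In particular, $\rho$ is real-analytic.}

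Two limits are easily checked. At $c=0$, Eq.~\eqref{eq:CF} gives the momentum distribution of the bosons. As $c\to\infty$ we have $cM_2\to2\sL$, which reverses the sign of the term $RBR^\dagger$ in $\cL$. This is the Jordan-Wigner string, and $\rho$ becomes the momentum distribution of the fermions.

The BEC has the same limiting number-conserving correlations as the cMPS with $D=1$, $R=\sqrt n$ and $\cL=0$. Put $\tau=n/c$, $w=4\sqrt\tau$ and $\nu=-2iz/c$. Then Eq.~\eqref{eq:CF} is the continued fraction for a ratio of modified Bessel functions, $M_k=c^{-1/2}I_{\nu+k-1}(w)/I_{\nu+k-2}(w)$, and
\begin{equation}\label{eq:BEC}
\rho(\lambda)=\frac{\sqrt\tau}{\pi}\,\Re\frac{I_{-2ix}(w)}{I_{-1-2ix}(w)},\qquad x=\lambda/c .
\end{equation}
Ref.~\cite{DWBC} gives $2\pi\rho=\frac\tau2\partial_\tau\log(1+a)$, with $a=\frac{2\pi\tau}{x\sinh2\pi x}|I_{1-2ix}(w)|^2$. The recurrence and the Wronskian of the Bessel functions imply $1+a=\frac{2\pi\tau}{x\sinh2\pi x}|I_{-1-2ix}(w)|^2$. Differentiating with $I'_{\nu-1}=I_\nu+(\nu-1)I_{\nu-1}/w$ returns Eq.~\eqref{eq:BEC}, so the two results agree.

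\section{Physical properties of the steady state}

The hole density follows from the same function, because the thermodynamic Bethe equations read
\begin{equation}
\rho(\lambda)+\rho^h(\lambda)=\frac1{2\pi}-\frac1\pi\Im G(\lambda+ic).
\end{equation}
Under the usual hypothesis that the gas relaxes locally to a Bethe state with distribution $\rho$ \cite{CauxEssler}, the stationary local correlations $g_2,g_3,\dots$ then follow from known formulas \cite{local}.

One may ask whether the divergence of the local charges is special to the BEC. In Appendix \ref{app:tail} we show that it is not.

\emph{For every primitive cMPS of positive density and every $c>0$, there are an integer $p\ge1$ and a constant $C_p>0$ such that
\begin{equation}\label{eq:tail}
\rho(\lambda)\sim C_p\,\lambda^{-2p}\qquad(\lambda\to\pm\infty).
\end{equation}
For a pure cMPS $p\ge2$, and
\begin{equation}\label{eq:tail4}
2\pi\rho(\lambda)=\frac{\Tr(\mathcal C\sigma\mathcal C^\dagger)}{\lambda^4}+O(\lambda^{-5}),\qquad \mathcal C=[R,[Q,R]]-cR^2 .
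\end{equation}}

By Eq.~\eqref{eq:tail}, the charges $\sum_j\lambda_j^{2m}$ have infinite density for all $m\ge p$. No choice of the matrices at finite $D$ can make all of them finite, and so a GGE cannot be fixed by matching the local charges. The charges $X(z)$ always have finite density, and they determine $\rho$.

The matrix $\mathcal C$ has a simple meaning. The wave function of a pure cMPS contains $Re^{Q(x_{j+1}-x_j)}R$ for two neighbouring particles, and applying the operator in Eq.~\eqref{eq:cusp} replaces this factor by $\mathcal C$. The $\lambda^{-4}$ tail is therefore the squared violation of the new contact condition. This mechanism was identified in lossy gases \cite{BD}, and at $c=0$ it gives the known momentum tail of a cMPS \cite{calculus}.

If the initial state obeys the contact condition of a coupling $c_0$, then $\mathcal C=(c_0-c)R^2$ and
\begin{equation}
2\pi\lambda^4\rho(\lambda)\to(c-c_0)^2n^2g_2^{\rm in},
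\end{equation}
where $n^2g_2^{\rm in}=\Tr(R^2\sigma R^{\dagger2})$ is the initial pair correlation at contact. The BEC has $c_0=0$ and $g_2^{\rm in}=1$. At the other extreme lies the hard-core state with $D=2$,
\begin{equation}
R=\sqrt\Gamma\,|0\rangle\langle1|,\qquad Q=-\tfrac{i\Omega}{2}\big(|0\rangle\langle1|+|1\rangle\langle0|\big)-\tfrac\Gamma2|1\rangle\langle1| .
\end{equation}
Here $R^2=0$ and $\mathcal C=2RQR$, so that $2\pi\lambda^4\rho\to n\Gamma\Omega^2$ whatever the value of $c$.

\section{Quench from the Tonks-Girardeau gas}

Formula \eqref{eq:G} also applies to the ground state at infinite repulsion, quenched to any finite $c$. Its number-conserving local observables are those of a free Fermi sea \cite{Girardeau}, with kernel $S(x)=\sin(\pi nx)/\pi x$. This state is the local limit of the ground states on the ring, and it is clustering. Hadamard's inequality bounds the density correlations, with $\bar n=n$. Assumptions (i)--(iii) and the bounds \eqref{eq:gbound} therefore hold.

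The correlators in Eq.~\eqref{eq:gm} are Lenard's Fredholm minors \cite{Lenard}. Let $x_0<\dots<x_m$ be the positions of the creation operators and $y_0<\dots<y_m$ those of the annihilation operators, and put $\mathcal J=\bigcup_{j=0}^m(s_{2j},s_{2j+1})$. Then
\begin{equation}\label{eq:Lenard}
\omega\Big(\prod_j\Psi^\dagger(x_j)\prod_j\Psi(y_j)\Big)=\sum_{t\ge0}\frac{(-2)^t}{t!}\int_{\mathcal J^t}d^tv\,\det\big[S(\xi_a-\zeta_b)\big]_{a,b=0}^{m+t},
\end{equation}
with $\xi=(x_0,\dots,x_m,v_1,\dots,v_t)$ and $\zeta=(y_0,\dots,y_m,v_1,\dots,v_t)$. Equations \eqref{eq:series}, \eqref{eq:gm} and \eqref{eq:Lenard} give the rapidity distribution for a quench from an interacting ground state. They are not an expansion in $1/c$, since the convergence bounds \eqref{eq:gbound} are uniform in the final coupling.

\section{Conclusion and outlook}

We have expressed the post-quench rapidity distribution of the repulsive Lieb-Liniger gas through static correlations of the initial state, and proven that it is self-averaging. This extends the solution of Ref.~\cite{DWBC} from the condensate to all states satisfying (i)--(iii). For primitive cMPS it gives an explicit continued fraction, and shows that power-law tails are unavoidable.

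Two questions remain. First, our statements concern the conserved rapidities. We have not proven that local observables relax, nor computed their time dependence. Second, for the ground state at a coupling $0<c_0<\infty$, Eq.~\eqref{eq:loc} holds as it stands, but we have not verified (i)--(iii) or found a closed form. Variational cMPS are known to approximate these states well \cite{VC}. Equation \eqref{eq:CF} can be applied to them directly, and Eq.~\eqref{eq:stab} bounds the error in $G$ by the local error of the approximation.

\appendix

\section{Quasi-locality of the resolvent}\label{app:loc}

We view a Fock vector as a function $f(Y)$ of finite sets $Y$ of positions, with $\|f\|^2=\sum_m\int_{y_1<\dots<y_m}|f|^2$. Then $(\Psi(x)f)(Y)=f(Y\cup x)$, and $\int dx\,\Psi^\dagger(x)f(x)$ is the function $\sum_{y\in Y}f(y;Y\setminus y)$. The notation $Y\cup x^\pm$ means that the added particle approaches $x$ from the right or from the left.

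\emph{Transport equations.} Consider functions $\Phi_k(x;Y)$, with $k\ge1$ and $k+|Y|$ fixed, which are smooth up to the boundary for each ordering of $x$, the points of $Y$ and the starting point $x_0$. For a given source $h$, impose
\begin{align}
\partial_x\Phi_k(x;Y)&=\big(ikz-\tfrac12a_{k-1}^2\big)\Phi_k(x;Y)+a_{k-1}\Phi_{k-1}(x;Y\cup x^+)+\delta_{k1}h(x;Y),\label{eq:T1}\\
\Phi_k(x;Y\cup x^-)&=\Phi_k(x;Y\cup x^+)-a_k\Phi_{k+1}(x;Y).\label{eq:T2}
\end{align}
When we differentiate $\|\Phi_k(x)\|^2$, the moving boundaries of the integration regions contribute
\[
\|\Phi_k(x;\cdot\cup x^-)\|^2-\|\Phi_k(x;\cdot\cup x^+)\|^2=a_k^2\|\Phi_{k+1}\|^2-2a_k\Re\big\langle\Phi_{k+1},\Phi_k(x;\cdot\cup x^+)\big\rangle .
\]
This cancels the terms containing $a_k$ that come from Eq.~\eqref{eq:T1} at level $k+1$. Therefore
\begin{equation}\label{eq:energy}
\frac{d}{dx}\|\Phi(x)\|^2=-2\eta\sum_kk\|\Phi_k(x)\|^2+2\Re\langle\Phi_1(x),h(x)\rangle .
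\end{equation}
In particular, a solution is determined by $\Phi(x_0)$ and $h$.

Now let $f$ be smooth on each ordered sector. The series \eqref{eq:U} reads
\[
\big(U(x,x_0)f\big)(Y)=\sum_{Y'\subset Y\cap(x_0,x)}\int dY''\;\mathcal W(x;Y',Y'')\,f\big((Y\setminus Y')\cup Y''\big),
\]
where $Y''$ runs over finite subsets of $(x_0,x)$. The weight $\mathcal W$ is the ordered product of $-K$ at the points of $Y'$, $K^\dagger$ at the points of $Y''$, and $e^{s(iz\hat k-K^\dagger K/2)}$ on each gap of length $s$.

The $x$-derivative acts on the last gap and on the upper limit of the last point of $Y''$. This gives Eq.~\eqref{eq:T1} with $h=0$. When $x$ passes a point of $Y$, the terms with that point in $Y'$ appear, which gives Eq.~\eqref{eq:T2}. Equation \eqref{eq:energy} then yields $\|U(x,x_0)f\|\le e^{-\eta(x-x_0)}\|f\|$. Each term of the series has a bounded kernel and is a bounded operator at fixed particle number, so the inequality extends to all $f$. This proves Eq.~\eqref{eq:contr}. By superposition and uniqueness, a solution with a source satisfies
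\begin{equation}\label{eq:Duhamel}
\Phi(x)=U(x,x-\ell)\Phi(x-\ell)+\int_{x-\ell}^xdy\;U(x,y)\,|1\rangle\otimes h(y).
\end{equation}

\emph{Solution for a Bethe state.} Let $u_j=(\partial_j-iz)^{-1}$ act on the exponential sum $\psi$, multiplying each term by $i/(z-\lambda_{P_j})$. For $y_1<\dots<y_b<x<y_{b+1}<\dots<y_{N-k}$, define
\begin{equation}
\chi_k(x;Y)=\big(u_{b+1}\cdots u_{b+k}\,\psi\big)(y_1,\dots,y_b,\underbrace{x,\dots,x}_{k},y_{b+1},\dots,y_{N-k}),\qquad\chi_0=\psi .
\end{equation}
By Eq.~\eqref{eq:cyc}, $\chi_k$ is well defined on the ring.

The product $u_{b+1}\cdots u_{b+k}$ is symmetric in the $k$ marked variables. It therefore preserves the relations \eqref{eq:cusp} among them. At coinciding points we may thus replace $\partial_{j+1}$ by $\partial_j+c$ inside the marked block, so that
\[
\partial_x=\sum_{j=1}^k\partial_{b+j}=k\,\partial_{b+k}-\tfrac12ck(k-1),\qquad \partial_{b+1}=\partial_{b+k}-c(k-1).
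\]
The operator $\partial_{b+k}-iz$ removes the last factor $u$ and turns $\chi_k(x;Y)$ into $\chi_{k-1}(x;Y\cup x^+)$. Likewise, $\partial_{b+1}-iz$ turns it into $\chi_{k-1}(x;Y\cup x^-)$. Hence
\begin{align*}
\partial_x\chi_k&=\big(ikz-\tfrac12ck(k-1)\big)\chi_k+k\,\chi_{k-1}(x;Y\cup x^+),\\
\chi_k(x;Y\cup x^-)&=\chi_k(x;Y\cup x^+)-ck\,\chi_{k+1}(x;Y).
\end{align*}
So $\Phi_k=c^{(k-1)/2}k^{-1/2}\chi_k$ is a periodic solution of Eqs.~\eqref{eq:T1} and \eqref{eq:T2}, with $h(x)=\Psi(x)\psi$. Moreover, $\sum_{y\in Y}\chi_1(y;Y\setminus y)=\sum_ju_j\psi=iX(z)\psi$. In other words,
\begin{equation}\label{eq:XPhi}
X(z)\psi=-i\int_0^Ldx\;\Psi^\dagger(x)\Phi_1(x).
\end{equation}

\emph{The error term.} These relations are linear, so they hold for any finite combination $\psi$ of $N$-particle Bethe states. Integrate Eq.~\eqref{eq:energy} around the ring and use $\int\|\Psi(x)\psi\|^2dx=N\|\psi\|^2$. The Cauchy-Schwarz inequality gives $\int\|\Phi(x)\|^2dx\le N\|\psi\|^2/\eta^2$.

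Next insert Eq.~\eqref{eq:Duhamel} into Eq.~\eqref{eq:XPhi}. The source term gives $X_\ell(z)\psi$. For any $N$-particle vector $\phi$, the remainder obeys
\[
|\langle\phi,(X-X_\ell)\psi\rangle|\le e^{-\eta\ell}\int_0^Ldx\,\|\Psi(x)\phi\|\,\|\Phi(x-\ell)\|\le\frac N\eta\,e^{-\eta\ell}\|\phi\|\|\psi\| .
\]
Completeness of the Bethe states now gives Eq.~\eqref{eq:loc}.

\section{Thermodynamic limit of the rapidity distribution}\label{app:TL}

Define the local operator
\begin{equation}
q_\ell=-i\int_0^1dx\int_0^\ell dr\;\Psi^\dagger(x)V_z(x,x-r)\Psi(x-r).
\end{equation}
It acts in $\Lambda=[-\ell,1]$ and commutes with $N_\Lambda$. Equation \eqref{eq:contr} and the Cauchy-Schwarz inequality give
\[
q_\ell^\dagger q_\ell\le N_\Lambda^2/\eta^2,\qquad |\omega(q_{\ell'})-\omega(q_\ell)|\le ne^{-\eta\ell}/\eta\quad(\ell'>\ell).
\]
So $G(z)=\lim_{\ell\to\infty}\omega(q_\ell)$ exists, and this is the precise meaning of the integral over $r$ in Eq.~\eqref{eq:G}. The same two bounds give Eq.~\eqref{eq:stab}.

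\emph{Self-averaging.} Write $\|\mathcal O\|_L=\omega_L(\mathcal O^\dagger\mathcal O)^{1/2}$, and define $\|\cdot\|_\infty$ likewise from $\omega$. These seminorms are translation invariant, so averaging over translations cannot increase them. Let $q_\ell^{(b)}$ be the average of the translates of $q_\ell$ by $s\in[0,b]$. Averaging it around the ring gives $X_\ell/L$. Similarly, $\|N/L\|_L\le\|N_{[0,1]}\|_L$. With Eq.~\eqref{eq:loc} we obtain
\[
\big\|X(z)/L-G(z)\big\|_L\le\big\|q_\ell^{(b)}-\omega(q_\ell)\big\|_L+\big(\|N_{[0,1]}\|_L+n\big)e^{-\eta\ell}/\eta .
\]
As $L\to\infty$, the first term tends to $\|q_\ell^{(b)}-\omega(q_\ell)\|_\infty$, by (i) and the uniform integrability supplied by (ii). This vanishes as $b\to\infty$. To see it, apply (iii) to the bounded operator $q_\ell1_{N_\Lambda\le M}$, and note that the rest has seminorm at most $\|N_\Lambda1_{N_\Lambda>M}\|_\infty/\eta$, which tends to zero as $M\to\infty$. Finally let $\ell\to\infty$. We conclude that $\|X(z)/L-G(z)\|_L\to0$. The same argument gives $\|N/L-n\|_L\to0$.

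\emph{The limiting measure.} The mean measures $L^{-1}\sum_Ip_I\sum_j\delta_{\lambda_j}$ have bounded mass, and their Stieltjes transforms converge to $G$. They therefore converge vaguely to a measure with Stieltjes transform $G$. By Eq.~\eqref{eq:BE}, neighbouring rapidities are at least $2\pi/(L+2N/c)$ apart. Hence the limit has a density $\rho\le(1+2n/c)/2\pi$.

The mass of $\rho$ is the limit of $i\eta\,G(i\eta)$ as $\eta\to\infty$. Take $z=i\eta$ and $\ell=1$. At fixed $N_\Lambda$, the finitely many terms of $V_z(x,x-r)$ that contain fields have norm $O(re^{-\eta r})$, as one sees from the Hilbert-Schmidt norms of their kernels. So only the term $e^{-\eta r}$ survives in the limit. By continuity of translations, $i\eta\,q_1\to N_{[0,1]}$ weakly in each such sector. These operators are bounded by $N_\Lambda$, so dominated convergence gives $\int\rho\,d\lambda=n$.

Since $X(z)$ is diagonal in the Bethe basis, we have shown Eq.~\eqref{eq:LLN} for $f=(z-\lambda)^{-1}$, for its complex conjugate, and for $f=1$. Linear combinations of the first two kinds are uniformly dense among continuous functions vanishing at infinity. A bounded continuous $f$ is then treated with a cutoff function $0\le\theta\le1$. The neglected part is at most $\sup|f|\,L^{-1}\sum_j[1-\theta(\lambda_j)]$, which converges in mean square to the arbitrarily small number $\sup|f|\int(1-\theta)\rho\,d\lambda$.

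\emph{Convergence of the series.} By the Cauchy-Schwarz inequality, the correlator in Eq.~\eqref{eq:gm} is at most $\bar n^{m+1}$ in modulus. This remains true if the moduli of the contributions of all $N_\Lambda$ sectors are summed.

There are at most $4^m$ paths, and the factors containing $z$ are bounded together by $e^{-\eta r}$. We eliminate the first gap using the constraint that the gaps add up to $r$. The gap after a step $k\to k+1$ contributes at most $a_k^2\int_0^\infty e^{-a_k^2s/2}ds=2$. The $m$ gaps after downward steps contribute at most $r^m/m!$. This proves the first bound in Eq.~\eqref{eq:gbound}, and it justifies exchanging the sum over $m$ with the expectation value. The second bound follows from Eq.~\eqref{eq:contr}.

\section{Convergence of the continued fraction}\label{app:CF}

\emph{Large depth.} Put $W_k=\Delta_k+c\,\sR M_{k+1}$ and fix a disc in the $z$ plane. If $\|M_{k+1}\|\le1$, then $W_k=ck/2+O(1)$ uniformly on the disc. By downward induction there is a $k_1$ such that $\|W_k^{-1}\|$ and $\|M_k\|$ are at most $C/k\le1$ for all $k\ge k_1$ and all depths. Two truncations satisfy
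\[
M_k-M_k'=-c\,W_k^{-1}\sR\,(M_{k+1}-M_{k+1}')\,M_k' .
\]
Each level thus contributes a factor $O(k^{-2})$. So for $k\ge k_1$ the maps $M_k$ converge to analytic limits, with error $O(C^d/d!^2)$.

\emph{A positivity identity.} Write $F_k\sigma=c^{(k-1)/2}k^{-1/2}B_k$. Then Eq.~\eqref{eq:rec} becomes $(TF)_k=\delta_{k1}R\sigma$, where
\begin{equation}\label{eq:T}
(TF)_k=\mathcal D_k(F_k\sigma)-a_{k-1}RF_{k-1}\sigma+a_kF_{k+1}\sigma R^\dagger,\qquad\mathcal D_k=\tfrac12a_{k-1}^2-ikz-\cL .
\end{equation}
Let $\|F\|_\sigma^2=\Tr(F\sigma F^\dagger)$. From $\cL\sigma=0$ we get
\begin{equation}\label{eq:LF}
\cL(F\sigma)=[Q,F]\sigma+[R,F]\sigma R^\dagger+\sum_\mu[J_\mu,F]\sigma J_\mu^\dagger .
\end{equation}
Using the gauge condition and $\cL\sigma=0$ once more,
\[
-2\Re\Tr\big[\cL(F\sigma)F^\dagger\big]=\|[R,F]\|_\sigma^2+\sum_\mu\|[J_\mu,F]\|_\sigma^2 .
\]
The terms of Eq.~\eqref{eq:T} that couple levels $k$ and $k+1$ contribute $-2a_k\Re\Tr([R,F_k]\sigma F_{k+1}^\dagger)$ to $2\Re\sum_j\Tr[(TF)_jF_j^\dagger]$. Together with $a_k^2\|F_{k+1}\|_\sigma^2$ they complete a square. For any exponentially decaying sequence we therefore have
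\begin{equation}\label{eq:pos}
2\Re\sum_k\Tr\big[(TF)_kF_k^\dagger\big]=\sum_k\Big(2k\eta\|F_k\|_\sigma^2+\|E_k\|_\sigma^2+\sum_\mu\|[J_\mu,F_k]\|_\sigma^2\Big),\qquad E_k=[R,F_k]-a_kF_{k+1}.
\end{equation}

\emph{The remaining levels.} Let $\eta\ge0$, and suppose that $W_j$ is invertible for all $j>k$ while $W_kB=0$. Set $B_j=0$ for $j<k$, $B_k=B$, and $B_j=M_jB_{j-1}$ for $j>k$. This sequence decays factorially, or terminates in the truncated case. It makes each term on the left of Eq.~\eqref{eq:pos} vanish. If $\eta>0$, this forces $B=0$. If $\eta=0$ and $k\ge2$, it forces $E_{k-1}=-a_{k-1}F_k=0$, and again $B=0$.

By induction, all $W_k$ are invertible for $\eta>0$, and those with $k\ge2$ are invertible for $\eta=0$ as well. The map $M_1$ is obtained from $M_{k_1}$ by finitely many inversions. It is therefore meromorphic on every disc and analytic for $\eta>0$. It inherits the truncation bound on compact subsets of $\eta\ge0$ where $W_1$ is invertible.

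\emph{Identification with $G$.} For $\eta\ge0$ and large $|z|$ we have $\|\mathcal D_k^{-1}\|\le(k|z|-\|\cL\|)^{-1}$, while $a_k\le k\sqrt{2c}$. After dividing by $\mathcal D_k$, the off-diagonal part of $T$ has norm $O(1/|z|)$ on square-summable sequences. The recurrence thus has exactly one square-summable solution, given by its Neumann series. In particular $W_1$ is invertible there. Since $\det W_1$ is analytic near the real axis, it has only finitely many real zeros.

For large $\eta$ we can write $\mathcal D_k^{-1}=\int_0^\infty ds\,e^{(ikz-a_{k-1}^2/2+\cL)s}$. The Neumann series for $-i\Tr(F_1\sigma R^\dagger)$ is then Eq.~\eqref{eq:series}, term by term. By uniqueness it equals Eq.~\eqref{eq:CF}. Both sides of Eq.~\eqref{eq:CF} are analytic for $\eta>0$, so they agree in the whole upper half plane.

Finally, $\rho$ is bounded and integrable, so $G(\lambda+i\eta)=O(\log(1/\eta))$ as $\eta\to0$. The meromorphic continuation therefore has no real pole.

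\section{Asymptotics of the rapidity distribution}\label{app:tail}

Let $z=\lambda$ be real and large. For the solution of the recurrence, the left side of Eq.~\eqref{eq:pos} equals $2\Re\Tr(R\sigma F_1^\dagger)=-2\Im G$. Hence
\begin{equation}\label{eq:SOS}
2\pi\rho(\lambda)=\sum_{k\ge1}\Big(\|E_k\|_\sigma^2+\sum_\mu\|[J_\mu,F_k]\|_\sigma^2\Big).
\end{equation}
The $j$-th term of the Neumann series is rational in $\lambda$, is supported on the levels $k\le j+1$, and is bounded by $(C/|\lambda|)^{j+1}$. So each $F_k$ has an asymptotic expansion in powers of $1/\lambda$, starting no earlier than $\lambda^{-k}$. The levels $k>d$ contribute $O(\lambda^{-2d-2})$ to Eq.~\eqref{eq:SOS}.

Suppose that some $E_k$ or $[J_\mu,F_k]$ has a nonzero expansion, and let $\lambda^{-p}$ be the first power that occurs in any of them. A sum of squares has no cancellations, so Eq.~\eqref{eq:tail} follows.

It remains to exclude that all these expansions vanish. By Eq.~\eqref{eq:LF}, the recurrence can be written as
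\begin{equation}\label{eq:Frec}
\big(\tfrac12a_{k-1}^2-ik\lambda-\ad_Q\big)F_k-a_{k-1}RF_{k-1}-\delta_{k1}R=\Big(E_k\sigma R^\dagger+\sum_\mu[J_\mu,F_k]\sigma J_\mu^\dagger\Big)\sigma^{-1},
\end{equation}
where $\ad_QF=[Q,F]$. Define rational functions $F_k^0$ recursively by setting the left side to zero. If all the expansions vanish, induction on $k$ shows that $F_k$ and $F_k^0$ have the same expansion. The rational functions $E_k^0$ and $[J_\mu,F_k^0]$ then have zero expansion, and so vanish identically.

In that case $F^0$ solves Eq.~\eqref{eq:Frec} exactly. It also decays factorially, because $F_{k+1}^0=[R,F_k^0]/a_k$. By uniqueness, $F=F^0$ for large $\lambda$, and Eq.~\eqref{eq:SOS} gives $\rho=0$ there. Since $\rho$ is analytic, it vanishes everywhere. This contradicts $n>0$.

For a pure state we compute the leading order. Since $F_1=iR/\lambda+O(\lambda^{-2})$ and $F_2=O(\lambda^{-2})$, we have $E_1=O(\lambda^{-2})$. Equation \eqref{eq:Frec} then gives
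\[
F_1=\frac i\lambda R-\frac{[Q,R]}{\lambda^2}+O(\lambda^{-3}),\qquad F_2=-\frac{a_1R^2}{2\lambda^2}+O(\lambda^{-3}).
\]
With $a_1^2=2c$ we find $E_1=-\mathcal C/\lambda^2+O(\lambda^{-3})$. Also $E_2=O(\lambda^{-3})$, because $[R,R^2]=0$. Inserting these into Eq.~\eqref{eq:SOS} proves Eq.~\eqref{eq:tail4}.

\end{document}
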